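\documentclass[preprint,11pt,numbers,nopreprintline]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\biboptions{sort&compress}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{A short proof of the nonexistence of biharmonic PNMCV submanifolds
in nonpositive space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Hong and Yang showed that a submanifold of a nonpositive space form
with parallel normalized mean curvature vector field cannot be
biharmonic. We give a short, self-contained proof in every dimension and
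codimension. When the structure equations are continued along a gradient
line of the mean curvature, one principal curvature outgrows all the
others, which the trace of the shape operator forbids. The Euclidean and
hyperbolic cases need no separate treatment.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A map $\varphi$ between Riemannian manifolds is biharmonic if the bienergy
\[
 E_2(\varphi)=\frac12\int|\tau(\varphi)|^2\,\mathrm dv_g
\]
is stationary at $\varphi$ under compactly supported
variations~\cite{Jiang1986}. The tension field $\tau$ of an
$m$-dimensional submanifold is $m$ times its mean curvature vector field
$H$. Minimal submanifolds are therefore biharmonic, and all other
biharmonic submanifolds are called \emph{proper}. None is expected to
exist in a space form $N^{m+p}(c)$ of curvature
$c\leq0$~\cite{Chen1991,CMO2001}.

\medskip
\noindent\textbf{Chen's conjecture and its hyperbolic analogue.}
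\textit{A biharmonic submanifold of Euclidean or hyperbolic space has
$H=0$.}
\medskip

For Euclidean hypersurfaces, the cases $m=3,4,5$ were obtained by Hasanis
and Vlachos~\cite{HV1995} and by Fu, Hong and
Zhan~\cite{FHZ2021,FHZ2023}. In 2026, Abraham~\cite{Abraham2026} treated
Euclidean hypersurfaces of every dimension, and Fu, Hong and
Yang~\cite{FHY2026a} and Wang~\cite{Wang2026} gave proofs for all
$c\leq0$.

A submanifold has \emph{parallel normalized mean curvature vector field}
(PNMCV) if $H$ has no zeros and $H/|H|$ is parallel in the normal bundle.
Chen~\cite{Chen2019} excluded biharmonic PNMCV surfaces in Euclidean
spaces, and \c{S}en and Turgay~\cite{ST2023} excluded three-dimensional
examples in $\mathbb R^5$. The general statement is the main theorem of
Fu, Hong and Yang~\cite[Theorem~1.1]{FHY2026b}, and our purpose is to
prove it more simply.

\begin{theorem}\label{thm:main}
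Let $m,p\geq1$ and $c\leq0$. No PNMCV submanifold $M^m$ of $N^{m+p}(c)$ is
biharmonic.
\end{theorem}

A hypersurface is PNMCV wherever $H\ne0$, so the theorem contains the
hypersurface case of both conjectures. The second theorem
of~\cite{FHY2026b}, on surfaces with flat normal bundle, is a separate
result and is not considered here.

Put $\kappa=\frac m2|H|$. Where $\nabla\kappa\neq0$, this function is a
principal curvature in the normal direction $-H/|H|$, and the other
principal curvatures satisfy
\begin{equation}\label{eq:trace}
 \frac{\kappa_2}{\kappa}+\dots+\frac{\kappa_m}{\kappa}=-3.
\end{equation}
Along a gradient line of $\kappa$, the structure equations form an
analytic differential system, whose solution we continue to its maximal
interval. This framework is not new. The system appears for hypersurfaces
in~\cite{KU2018,FHZ2023} and for PNMCV submanifolds in~\cite{FHY2026b},
and its continuation is used in~\cite{FHY2026a,Wang2026,FHY2026b}. We
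take the functions $\rho_i$ and the monotone quantities $q_i$ and $W$ of
Section~\ref{sec:pnmc} from~\cite{FHY2026a,FHY2026b}. Their monotonicity
argument is credited in~\cite{FHY2026a} to~\cite{Abraham2026}, which we
know only through that account.

The simplification lies in how the contradiction is reached.
In~\cite{FHY2026b} the solution is bounded in stages. An index is selected
along a subsequence and the unknowns are bounded one after another
(Lemma~3.4 there), a monotone quotient then confines $\kappa$ to
$(0,\sqrt{-c}\,]$ (Proposition~3.5), and a growth lemma disposes of $c<0$
(Lemma~2.2). We need none of these steps. We show instead that every term
on the left of~\eqref{eq:trace} tends to zero at the end of the maximal
interval. On a finite interval this comes from the divergence of
$\int\mathrm dt/(T-t)$. On an infinite interval it comes from one
Cauchy--Schwarz inequality, which makes $W$ grow at least like
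$e^{\delta t^2}$ for some $\delta>0$. That inequality is akin to the one
in~\cite[Lemma~2.2]{FHY2026b}, but it exploits the cubic term in
$\Delta\kappa\geq\kappa^3$, in the spirit of the Liouville theorems
of~\cite{PRS2002}, and so requires no upper bound for $\kappa$.

Section~\ref{sec:preliminaries} lists the standard equations that we use.
Section~\ref{sec:pnmc} derives the differential system and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

For a submanifold $M^m$ of $N^{m+p}(c)$, let $h$, $A_\nu$ and
$\nabla^\perp$ be the second fundamental form, the shape operators and the
normal connection. With
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the equations of Gauss (for
orthonormal $X,Y$), Codazzi and Ricci read
\begin{align}
 \langle R(X,Y)Y,X\rangle
 &=c+\langle h(X,X),h(Y,Y)\rangle-|h(X,Y)|^2,\label{eq:Gauss}\\
 (\nabla_Xh)(Y,Z)&=(\nabla_Yh)(X,Z),\label{eq:Codazzi}\\
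 \langle R^\perp(X,Y)\mu,\nu\rangle
 &=\langle[A_\mu,A_\nu]X,Y\rangle.\label{eq:Ricci}
\end{align}
We write $\Delta=\operatorname{div}\nabla$ and
$\Delta^\perp=\tr(\nabla^\perp)^2$. The submanifold is biharmonic exactly
when, in a local orthonormal frame $\{e_k\}$,
\begin{equation}\label{eq:biharmonic}
 \Delta^\perp H-\sum_kh(e_k,A_He_k)+mcH=0,\qquad
 4\sum_kA_{\nabla^\perp_{e_k}H}e_k+m\nabla|H|^2=0;
\end{equation}
see~\cite{OuChen2020}.

Now let $M$ be biharmonic and PNMCV, and set
\[
 \xi=-\frac{H}{|H|},\qquad A=A_\xi,\qquad \kappa=\frac m2|H|>0.
\]
Then $mH=-2\kappa\xi$ and $\nabla^\perp\xi=0$. Substitution
in~\eqref{eq:biharmonic} gives
\begin{equation}\label{eq:basic}
 \Delta\kappa=\bigl(|A|^2-mc\bigr)\kappa,\qquad
 A\nabla\kappa=\kappa\nabla\kappa,\qquad \tr A=-2\kappa.
\end{equation}
Because $\xi$ is parallel, \eqref{eq:Codazzi} and~\eqref{eq:Ricci} give
\begin{equation}\label{eq:A}
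 (\nabla_XA)Y=(\nabla_YA)X,\qquad [A,A_\nu]=0
 \quad\text{for all normal vectors }\nu.
\end{equation}

We also use two textbook facts about an ordinary differential system with
a real analytic vector field on an open set
$\Omega\subset\mathbb R^d$~\cite[Chapters~2 and~4]{Teschl2012}. Its
solutions are real analytic, and a solution whose maximal forward interval
is bounded cannot stay in a compact subset of $\Omega$.

\section{PNMCV submanifolds}\label{sec:pnmc}

Let $M$ be as in~\eqref{eq:basic}, with $m\geq2$. The indices $i,j$ run
from $2$ to $m$.

\begin{lemma}\label{lem:frame}
Every nonempty open set on which $\nabla\kappa\ne0$ has a nonempty open
subset carrying an orthonormal frame
$e_1=\nabla\kappa/|\nabla\kappa|,e_2,\dots,e_m$ and smooth functions
$\kappa_i,a_i$ such that
\[
 Ae_i=\kappa_ie_i,\qquad \nabla_{e_1}e_1=\nabla_{e_1}e_i=0,\qquad
 \nabla_{e_i}e_1=a_ie_i,\qquad h(e_1,e_i)=0.
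\]
\end{lemma}

\begin{proof}
Work near a point of the given set where $A$ has the largest number of
distinct eigenvalues. There the eigenvalues and eigenspaces are smooth,
and two eigenvalues agree either everywhere or nowhere.
By~\eqref{eq:basic}, $Ae_1=\kappa e_1$, so we can complete $e_1$ to an
orthonormal frame with $Ae_i=\kappa_ie_i$. Since $e_i(\kappa)=0$, the
equation $(\nabla_{e_1}A)e_i=(\nabla_{e_i}A)e_1$ reads
\begin{equation}\label{eq:frame}
 e_1(\kappa_i)e_i+(\kappa_i-A)\nabla_{e_1}e_i=(\kappa-A)\nabla_{e_i}e_1.
\end{equation}
The functions $\sigma_{ij}=\langle\nabla_{e_i}e_1,e_j\rangle
=\operatorname{Hess}\kappa(e_i,e_j)/|\nabla\kappa|$ are symmetric in
$i,j$.

The $e_i$-component of~\eqref{eq:frame} is
$e_1(\kappa_i)=(\kappa-\kappa_i)\sigma_{ii}$. As $e_1(\kappa)\neq0$, this
rules out $\kappa_i\equiv\kappa$, so the eigenvalue $\kappa$ is simple.
By~\eqref{eq:A}, $e_1$ is then an eigenvector of every $A_\nu$, that is,
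$h(e_1,e_i)=0$. The $e_1$-component of~\eqref{eq:frame} gives
$\langle\nabla_{e_1}e_i,e_1\rangle=0$, whence $\nabla_{e_1}e_1=0$. For
$j\ne i$, the $e_j$-component is
\begin{equation}\label{eq:offdiagonal}
 (\kappa_i-\kappa_j)\langle\nabla_{e_1}e_i,e_j\rangle
 =(\kappa-\kappa_j)\sigma_{ij}.
\end{equation}
The left side is symmetric in $i,j$, so
$(\kappa_i-\kappa_j)\sigma_{ij}=0$. Hence one side
of~\eqref{eq:offdiagonal} vanishes, and therefore both do. The right side
gives $\nabla_{e_i}e_1=a_ie_i$ with $a_i=\sigma_{ii}$. The left side shows
that the eigenspaces of $A$ are parallel along $e_1$. We may thus choose
the eigenframe by parallel transport along $e_1$ from a level set of
$\kappa$, and then $\nabla_{e_1}e_i=0$.
\end{proof}

Let $t$ be arc length on an integral curve of $e_1$, and write a prime for
$\mathrm d/\mathrm dt$. Parallel transport identifies the normal spaces
along the curve with $\mathbb R^p$, and $\xi$ becomes a constant unit
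vector. Define
\[
 \rho_i=\exp\int_0^ta_i,\qquad V=\prod_i\rho_i,\qquad
 z_i=\rho_i\,h(e_i,e_i),\qquad \eta=h(e_1,e_1).
\]

\begin{proposition}\label{prop:reduction}
Along this curve,
\begin{equation}\label{eq:system}
 \rho_i''=-c\rho_i-\langle\eta,z_i\rangle,\qquad z_i'=\rho_i'\,\eta,
\end{equation}
where
\begin{equation}\label{eq:closure}
 \kappa_i=\frac{\langle z_i,\xi\rangle}{\rho_i},\qquad
 \kappa=-\frac13\sum_i\kappa_i,\qquad
 \eta=-2\kappa\xi-\sum_i\frac{z_i}{\rho_i}.
\end{equation}
In addition,
\begin{equation}\label{eq:scalar}
 (V\kappa')'=\Bigl(\kappa^2+\sum_i\kappa_i^2-mc\Bigr)\kappa V.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:frame}, $[e_i,e_1]=a_ie_i$ and
$R(e_i,e_1)e_1=-(a_i'+a_i^2)e_i=-(\rho_i''/\rho_i)e_i$. The first equation
in~\eqref{eq:system} is therefore~\eqref{eq:Gauss}. Since $h(e_1,e_i)=0$
and $\langle\nabla_{e_i}e_i,e_1\rangle=-a_i$, the Codazzi equation
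$(\nabla_{e_1}h)(e_i,e_i)=(\nabla_{e_i}h)(e_1,e_i)$ becomes
\[
 h(e_i,e_i)'=-a_ih(e_i,e_i)+a_i\eta,
\]
which is the second. The relations~\eqref{eq:closure} restate
$Ae_i=\kappa_ie_i$, $\tr A=-2\kappa$ and $\tr h=-2\kappa\xi$. Finally,
$\operatorname{div}e_1=\sum_ia_i=V'/V$ gives $\Delta\kappa=(V\kappa')'/V$,
so~\eqref{eq:scalar} follows from~\eqref{eq:basic}.
\end{proof}

From now on we forget the immersion and take~\eqref{eq:closure} as the
definition of $\kappa_i$, $\kappa$ and $\eta$. Then
$\langle\eta,\xi\rangle=\kappa$, and~\eqref{eq:system} is an analytic
system for $(\rho_i,\rho_i',z_i)$ on the open set $\Omega$ where all
$\rho_i>0$.

\begin{proposition}\label{prop:ode}
Let $c\leq0$. No solution of~\eqref{eq:system} with $\kappa(0)>0$ and
$\kappa'(0)>0$ satisfies~\eqref{eq:scalar} near $t=0$.
\end{proposition}

\begin{proof}
Suppose there is such a solution, and let $[0,T)$ be its maximal forward
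interval in $\Omega$. By analyticity, \eqref{eq:scalar} holds on all of
$[0,T)$. Put
\[
 W=V\kappa',\qquad
 q_i=(\kappa-\kappa_i)\rho_i=\kappa\rho_i-\langle z_i,\xi\rangle.
\]
As long as $W>0$, we have $\kappa\geq\kappa(0)$, and~\eqref{eq:scalar}
gives $W'\geq\kappa^3V>0$. So $W$ never reaches zero, and $W$ and $\kappa$
are positive and increasing on $[0,T)$. Since
$\langle z_i,\xi\rangle'=\kappa\rho_i'$, we have there
\begin{equation}\label{eq:growth}
 W'\geq\kappa^3V,\qquad q_i'=\kappa'\rho_i=\frac{W}{V/\rho_i}.
\end{equation}
By~\eqref{eq:system}, the function $F_i=\rho_i^2+(\rho_i')^2+|z_i|^2$
satisfies $F_i'=2(1-c)\rho_i\rho_i'\leq(1+|c|)F_i$. Hence, for some
constant $C>0$,
\begin{equation}\label{eq:bound}
 \rho_i,\ |\rho_i'|,\ |z_i|\ \leq\ B(t):=Ce^{(1+|c|)t/2}.
\end{equation}
Since $\kappa_i/\kappa=\langle z_i,\xi\rangle/(q_i+\langle
z_i,\xi\rangle)$, it follows that, as $t\to T$,
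\begin{equation}\label{eq:criterion}
 \frac{q_i}{B}\to+\infty\qquad\text{implies}\qquad
 \frac{\kappa_i}{\kappa}\to0.
\end{equation}
We show that $q_i/B\to+\infty$ for every $i$. This contradicts
$\sum_i\kappa_i/\kappa=-3$.

\smallskip
\emph{Case 1: $T=\infty$.} By~\eqref{eq:growth},
$(W'/W)(\kappa'/\kappa^3)\geq1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 t^2\leq\int_0^t\frac{W'}{W}\cdot\int_0^t\frac{\kappa'}{\kappa^3}
 \leq\frac1{2\kappa(0)^2}\log\frac{W(t)}{W(0)}.
\end{equation}
Thus $q_i'\geq W/B^{m-2}\geq W(0)e^{2\kappa(0)^2t^2}/B^{m-2}$. As $B$ is
only exponential in $t$, we get $q_i'/B'\to+\infty$, and hence
$q_i/B\to+\infty$.

\smallskip
\emph{Case 2: $T<\infty$.} Now $B$ is bounded, and we must show that
$q_i\to+\infty$. By~\eqref{eq:bound}, each $\rho_i$ is Lipschitz and has a
limit at $T$. These limits are not all positive, since the solution cannot
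stay in a compact subset of $\Omega$. Say $\rho_2\to0$, so that
$\rho_2=O(T-t)$. Then $V$, and $V/\rho_i$ for $i\geq3$, are $O(T-t)$ as
well. Since $W\geq W(0)$, there is $\delta>0$ with
\[
 \kappa'=\frac WV\geq\frac{\delta}{T-t},\qquad
 q_i'=\frac{W}{V/\rho_i}\geq\frac{\delta}{T-t}\quad(i\geq3).
\]
So $\kappa\to+\infty$, and $q_i\to+\infty$ for $i\geq3$.
By~\eqref{eq:criterion} and $\sum_i\kappa_i/\kappa=-3$, we get
$\kappa_2/\kappa\to-3$. Near $T$ we therefore have
$0<\kappa-\kappa_2<5\kappa$, so that $q_2>0$ and
\[
 (\log q_2)'=\frac{\kappa'}{\kappa-\kappa_2}\geq\frac15(\log\kappa)'.
\]
Hence $q_2\to+\infty$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is biharmonic and PNMCV. By~\eqref{eq:basic}, $A\neq0$
and $\Delta\kappa>0$, so $\nabla\kappa\neq0$ on a nonempty open set, on
which $\kappa$ is an eigenvalue of $A$. For $m=1$ this contradicts
$\tr A=-2\kappa$. For $m\geq2$, Lemma~\ref{lem:frame} and
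Proposition~\ref{prop:reduction} produce a solution
of~\eqref{eq:system}--\eqref{eq:scalar} with $\kappa>0$ and
$\kappa'=|\nabla\kappa|>0$, contrary to Proposition~\ref{prop:ode}.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:ode}, the sign of $c$ serves only to obtain
$W'\geq\kappa^3V$. For $c>0$ and $m\geq2$, the same proof shows that a
biharmonic PNMCV submanifold satisfies
\[
 |H|^2\leq\frac{4(m-1)c}{m(m+8)}\qquad\text{wherever }\nabla|H|\ne0.
\]
Otherwise the curve can be started where
$\varepsilon=\frac{m+8}{m-1}-\frac{mc}{\kappa(0)^2}$ is positive. Since
$\sum_i\kappa_i^2\geq9\kappa^2/(m-1)$ by~\eqref{eq:trace},
equation~\eqref{eq:scalar} gives $W'\geq\varepsilon\kappa^3V$ while
$\kappa\geq\kappa(0)$, and the argument runs with $\varepsilon t^2$ in
place of $t^2$ in~\eqref{eq:CS}. For hypersurfaces this bound is proved,
with strict inequality, in~\cite{FHY2026a,Wang2026}.
\end{remark}

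\end{document}
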